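\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{Fractal homogenization error estimates by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heida, Kornhuber, and Podlesny approximate an elliptic problem with jump
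conditions on a fractal interface network by problems on its first $K$ levels,
and they bound the error exponentially in $K$. We give a short proof of this
bound. The flux across an unresolved interface is estimated by Hardy's
inequality and a single test function, the odd part of the solution divided by
the distance from the interface. No estimates of second derivatives are needed.
The original proof tacitly takes the interface coefficient to be constant along
the faces of the cells. For measurable coefficients we show that the constant in
the estimate has to depend on their contrast, and we prove the corrected
statement on aligned partitions with the same test function.
\end{abstract}

\maketitle

\section{Introduction}

Imperfect contact between the grains of a material is commonly modelled by the
equation $-\Delta u=f$ inside the grains and the transmission condition
\[
\partial_\nu u=\kappa\jump{u}
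\]
on the interfaces between them. For periodic or random arrangements of small
grains, effective equations are obtained by homogenization, see, e.g.,
\cite{DM,Hummel}. For a fixed interface, the limit $\kappa\to\infty$ of perfect
contact has been studied by layer potentials in \cite{FJK}.

Neither setting covers fractured rock, where grains of all sizes occur side by
side. Heida, Kornhuber, and Podlesny \cite{HKP} therefore introduced networks of
infinitely many interfaces $\Gamma_k$ with $\kappa=(1+\fc)^kC_kA$ on $\Gamma_k$.
Here $C_k$ bounds the number of intersections of $\Gamma_k$ with a line, and $A$
is a bounded, uniformly positive coefficient. Their main quantitative result
\cite[Theorem~4.2]{HKP} compares the solution $u$ on the full network with the
solution $u_K$ on its first $K$ levels. For cuboid cells of size $d_k$ it reads
\begin{equation}\label{eq:intro}
\|u-u_K\|^2\le C\Big(\sup_{k>K}C_k^{-1}d_k^{-1}\Big)\|f\|_{L^2}^2\,(1+\fc)^{-K}.
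\end{equation}
The estimate is quoted in later work on numerical homogenization \cite{KPY}, and
we know of no proof other than the original one. That proof expresses the
residual of $u_K$ through the flux $\partial_\nu u_K$ on the unresolved
interfaces. Its main part is a local bound for second derivatives of $u_K$,
obtained by difference quotients with cut-off functions adapted to two levels. A
scaled trace theorem then bounds the flux, and the Green's formula of Casas and
Fern\'andez \cite{CF} gives the residual.

We keep the residual as the starting point, but estimate the flux directly. Let
$t$ be the coordinate normal to an unresolved interface. Testing the equation
for $u_K$ with a cut-off of
\[
\frac{u_K(t,x')-u_K(-t,x')}{|t|+\delta}
\]
gives the flux bound by the product rule and Hardy's inequality on an interval.
This replaces both the second derivative estimate and the trace theorem. The
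classical Green's formula also suffices, because the edges of the cells can be
cut away. The tools are old: dividing by a positive harmonic function is the
substitution of Jacobi and Picone, and the removal of edges is the usual
capacity argument in codimension two.

Two points in the statement of \cite[Theorem~4.2]{HKP} need care. First, we take
regularity of the partitions in the sense in which the original proof uses it,
which differs from its printed wording (Remark~\ref{rem:regular}). Second, the
theorem is stated for measurable $A$, with $C$ independent of the upper bound of
$A$. The original proof moves a difference quotient past $A$, which requires $A$
to be constant along the faces of the cells. For such $A$ we obtain
\eqref{eq:intro} with the constant as stated. For general $A$ no such constant
exists. We prove that \eqref{eq:intro} still holds if $C$ may depend on the
contrast of $A$, provided that the cells around each cell to be subdivided are
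aligned with it. This includes the Cantor network of \cite{HKP}.

Section~\ref{sec:setting} recalls the setting. Section~\ref{sec:error} contains
the complete proof of \eqref{eq:intro} in the situation covered by the original
argument. Section~\ref{sec:rough} goes beyond that situation and gives the
counterexample and the corrected estimate for measurable coefficients.

\section{Multiscale interface problems}\label{sec:setting}

\subsection{Interface networks with cuboid cells}

Let $Q\subset\R^d$ be a bounded Lipschitz domain, and let $\Gamma_k\subset Q$,
$k\in\N$, be disjoint, piecewise affine interfaces such that almost every line
meets $\Gamma_k$ in at most $C_k\in\N$ points. We put
$\Gamma^{(K)}=\Gamma_1\cup\dots\cup\Gamma_K$. The components of
$Q\setminus\Gamma^{(K)}$ are the level-$K$ cells and form the set $\cG^{(K)}$. A
cell is \emph{active} if it is subdivided on a later level, and $d_K$ is the
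largest diameter of an active level-$K$ cell. The sequence $(d_K)$ is
non-increasing.

All cells are assumed to be open cuboids $G=I_1(G)\times\dots\times I_d(G)$.
Their $(d-1)$-dimensional faces are called facets. Of the shape regularity
assumed in \cite[Section~4]{HKP}, with constant $\fg$, we only need the lower
bound
\begin{equation}\label{eq:shape}
|I_i(G)|\ge\rho_K:=d_K/\fg\qquad\forall G\in\cG^{(K)},\ i=1,\dots,d.
\end{equation}
Let $G^*$ be the open cuboid obtained by enlarging $G\in\cG^{(K)}$ by $\rho_K$
on all sides. We assume that the partitions are \emph{regular}: if
$G\in\cG^{(K)}$ is active and $G'\in\cG^{(K)}$ meets $G^*$, then
\begin{equation}\label{eq:regular}
I_i(G)\subset I_i(G')\quad\text{or}\quad I_i(G)\cap I_i(G')=\emptyset
\qquad\text{for each } i=1,\dots,d.
\end{equation}

\begin{example}[Cantor network \cite{HKP}]\label{ex:cantor}
Starting from the unit cube in $\R^3$, each active cube is split into eight
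congruent cubes, six of which remain active. The level-$K$ cells are dyadic
cubes, and the active ones have the smallest edge length $\rho_K=2^{-K}$. Hence
\eqref{eq:shape} and \eqref{eq:regular} hold.
\end{example}

\begin{rem}\label{rem:regular}
The printed condition in \cite{HKP} is that an active cell shares a whole common
facet with every cell that it touches in dimension $d-1$. Read literally, this
excludes the Cantor network, which it is said to include, because small active
cubes border on large ones. For $d\ge3$ it also leaves free the cells that touch
an active cell $G$ along an edge. What the proof of \cite[Lemma~4.1]{HKP} uses
is that, near $G$ and within the slab $\{x_i\in I_i(G)\}$, the partition is
invariant under small translations in the $i$-th direction. This is
\eqref{eq:regular}. Partitions that satisfy the printed wording but violate
\eqref{eq:regular} are covered neither by that proof nor by ours.
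\end{rem}

\subsection{Level-$K$ and fractal interface problems}

Let $\cH_K$ be the space of functions that belong to $H^1(G)$ for all
$G\in\cG^{(K)}$ and have zero trace on $\partial Q$. Those that belong to
$C^1(\overline G)$ for all $G$ form a dense subspace $\cC_K$. Gradients are
always taken cell by cell. Given a unit normal $\nu$ on the interfaces, the jump
$\jump v$ is the trace from the side to which $\nu$ points minus the trace from
the other side. The fractal space $\cH$ is the completion of $\bigcup_K\cH_K$ in
the norm
\[
\|v\|^2=\int_Q|\nabla v|^2+\sum_{k}\omega_k\int_{\Gamma_k}\jump v^2,
\qquad \omega_k=(1+\fc)^kC_k,
\]
where $\fc>0$ is fixed. Let $D=\operatorname{diam}Q$ and $v\in\cC_K$. On almost
every line $\lambda$, integration starting from $\partial Q$ and the
Cauchy--Schwarz inequality give
\[
\sup_{\lambda\cap Q}v^2\le\Big(D+\sum_k\frac{C_k}{\omega_k}\Big)
\Big(\int_{\lambda\cap Q}|\nabla v|^2
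+\sum_k\omega_k\sum_{\lambda\cap\Gamma_k}\jump v^2\Big).
\]
Integrating over a family of parallel lines, we obtain the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\|v\|_{L^2(Q)}^2\le C_0\|v\|^2,\qquad C_0=D(D+1/\fc).
\end{equation}
This is the argument of \cite{Hummel} and \cite[Theorem~3.6]{HKP}, and $C_0$
does not exceed the constant given in \cite{HKP}.

Let $f\in L^2(Q)$, and let $A$ be a measurable function on the interfaces with
$\fa\le A\le\fA$, where $0<\fa\le1\le\fA<\infty$. We set $\kappa=\omega_kA$ on
$\Gamma_k$ and
\[
a(v,w)=\int_Q\nabla v\cdot\nabla w+\sum_k\int_{\Gamma_k}\kappa\jump v\jump w,
\qquad \ell(v)=\int_Qfv.
\]
Both forms extend continuously to $\cH$, and $a(v,v)\ge\fa\|v\|^2$.

\begin{problem}[Level-$K$ and fractal interface problems]\label{prob}
Find $u_K\in\cH_K$ and $u\in\cH$ such that
\[
a(u_K,v)=\ell(v)\quad\forall v\in\cH_K,\qquad\qquad
a(u,v)=\ell(v)\quad\forall v\in\cH.
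\]
\end{problem}

By the Lax--Milgram lemma and \eqref{eq:poincare}, the solutions exist, are
unique, and depend continuously on $f\in L^2(Q)$. Moreover,
\begin{equation}\label{eq:stability}
a(u_K,u_K)\le C_0\fa^{-1}\|f\|_{L^2(Q)}^2.
\end{equation}

We fix $K$ from now on. The common boundary of two level-$K$ cells is called a
\emph{contact} if it has dimension $d-1$. Up to a null set it lies in a single
$\Gamma_k$, where $k$ is the first level that separates the two cells. The
\emph{contrast} $\Lambda\in[1,\fA/\fa]$ is the largest value of
$\esssup A/\essinf A$ on a contact. Thus $\kappa$ varies on each contact by at
most the factor $\Lambda$, and $\Lambda=1$ means that $A$ is constant on each
contact.

\section{Exponential error estimates}\label{sec:error}

In this section, $C$ denotes constants depending only on $d$. By continuity it
is enough to prove the error estimate for $f\in C_0^\infty(Q)$, which we assume
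in all lemmas below. Then $u_K$ is smooth inside each level-$K$ cell by Weyl's
lemma, so that $\partial_\nu u_K$ is defined pointwise on $\Gamma_k$ for $k>K$.
We extend $u_K$ and $f$ by zero outside $Q$. For a cuboid $P$ with longest edge
$2\rho$, we write $\theta P$ for its concentric dilate by the factor $\theta$,
and
\[
\mu(P)=\int_P|\nabla u_K|^2+\int_{\Gamma^{(K)}\cap P}\kappa\jump{u_K}^2,
\qquad
E(P)=\rho^{-1}\mu(P)+\rho\,\|f\|_{L^2(P)}^2.
\]

Let $k>K$. The interface $\Gamma_k$ is covered by those facets $F$ of level-$k$
cells whose relative interior lies in an active cell $G\in\cG^{(K)}$. On each
such facet we choose a uniform grid with mesh widths in $[\rho_k/2,\rho_k]$. A
\emph{patch} is an open cuboid $P$ that is centered at a node of this grid and
extends, to either side, one mesh width along $F$ and the distance $\rho_k$
across $F$. The cuboids $\frac12P$ cover $F$ up to a null set. By
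\eqref{eq:shape}, no point lies in more than $C$ patches of level $k$. If $F$ is
normal to the $i$-th axis, then
\begin{equation}\label{eq:patch}
P\subset G^*\cap\{x_i\in I_i(G)\},
\end{equation}
because $G$ contains level-$k$ cells on both sides of $F$.

\begin{lem}\label{lem:flux}
Let $\Lambda=1$. Then every patch $P$ satisfies
\begin{equation}\label{eq:flux}
\|\partial_\nu u_K\|_{L^2(F\cap\frac12P)}^2\le CE(P).
\end{equation}
\end{lem}

\begin{proof}
A change of the unit of length to $\rho_k$ multiplies $\kappa$ by $\rho_k$ and
$f$ by $\rho_k^2$, and it leaves \eqref{eq:flux} unchanged. So let $\rho_k=1$,
and choose coordinates $x=(t,x')$ in which $P$ is centered at $0$ and
$F\subset\{t=0\}$. Let $\eta\in C_0^\infty(P)$ be even in $t$, with
$0\le\eta\le1$, $|\nabla\eta|\le C$, and $\eta=1$ on $\frac12P$. For
$0<\delta<1$ we define on $P^+=P\cap\{t>0\}$
\begin{equation}\label{eq:test}
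v=u_K(t,x')-u_K(-t,x'),\qquad h=t+\delta,\qquad y=v/h,\qquad z=\eta y,
\end{equation}
and we let $\varphi$ be the odd extension of $\eta z$. By \eqref{eq:regular} and
\eqref{eq:patch}, every level-$K$ cell that meets $P$ crosses it completely in
the direction of $t$. Hence $\varphi\in\cH_K$. The product rule gives
\[
\nabla v\cdot\nabla(\eta z)
=h|\nabla z|^2+\tfrac12\partial_t(z^2)
+\big(\eta\,\partial_t\eta-h|\nabla\eta|^2\big)y^2 .
\]
The integral of the left side over $P^+$ equals
$\int_P\nabla u_K\cdot\nabla\varphi$. With
$J=\int_{\Gamma^{(K)}}\kappa\jump{u_K}\jump\varphi$, the equation
$a(u_K,\varphi)=\ell(\varphi)$ therefore implies
\begin{equation}\label{eq:basic}
\int_{P^+}h|\nabla z|^2+J
\le\frac12\int_{\{t=0\}}z^2+C\Big(\|y\|_{L^2(P^+)}^2+\|f\|_{L^2(P)}^2\Big).
\end{equation}
Since $\kappa$ is even in $t$, we have
$J=\int_{\Gamma^{(K)}\cap P^+}\kappa h\jump z^2\ge0$. Since $v=0$ at $t=0$, the
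first term on the right vanishes, and Hardy's inequality
$\int_0^1v^2/t^2\,dt\le4\int_0^1|\partial_tv|^2\,dt$ \cite[Theorem~327]{HLP}
bounds $\|y\|_{L^2(P^+)}^2$ by $C\mu(P)$. The Cauchy--Schwarz inequality and
$\delta\le h$ now give
\begin{equation}\label{eq:last}
\int z(\delta,x')^2\,dx'\le\delta\int_{P^+}|\partial_tz|^2
\le\int_{P^+}h|\nabla z|^2\le CE(P).
\end{equation}
For $(0,x')\in F\cap\frac12P$ we have
$z(\delta,x')=(u_K(\delta,x')-u_K(-\delta,x'))/(2\delta)$. This tends to
$\partial_tu_K(0,x')$ almost everywhere as $\delta\to0$, and Fatou's lemma gives
\eqref{eq:flux}.
\end{proof}

The flux determines the residual $\cR(v)=\ell(v)-a(u_K,v)=a(u-u_K,v)$.

\begin{lem}\label{lem:green}
Let $L>K$ and $\partial_\nu u_K\in L^2(\Gamma_k)$ for $K<k\le L$. Then
\begin{equation}\label{eq:green}
\cR(v)=\sum_{k=K+1}^L\int_{\Gamma_k}\partial_\nu u_K\jump v
\qquad\forall v\in\cC_L.
\end{equation}
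\end{lem}

\begin{proof}
Let $\Sigma$ be the union of the $(d-2)$-dimensional faces of the level-$L$
cells. Suppose first that $v\in\cH_L$ vanishes near $\Sigma$. Then its jumps on
$\Gamma^{(L)}\setminus\Gamma^{(K)}$ are supported in a compact subset of
$Q\setminus\Gamma^{(K)}$. Choose $\zeta\in C_0^\infty(Q\setminus\Gamma^{(K)})$
equal to $1$ on this set. Then $(1-\zeta)v\in\cH_K$, so that
$\cR(v)=\cR(\zeta v)$. Near the support of $\zeta$, the function $u_K$ is a
smooth solution of $-\Delta u_K=f$, and integration by parts in each level-$L$
cell gives \eqref{eq:green}.

For $v\in\cC_L$, apply this to $\chi_sv$, where
$\chi_s=\min\{1,(\operatorname{dist}(\cdot,\Sigma)/s-1)_+\}$, and let $s\to0$.
The gradient $\nabla\chi_s$ is bounded by $1/s$ and supported on a set $N_s$ of
measure $O(s^2)$. Hence
$\int v\,\nabla u_K\cdot\nabla\chi_s=O(\|\nabla u_K\|_{L^2(N_s)})\to0$. All
other terms converge by dominated convergence.
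\end{proof}

Summation over the patches and the levels now gives the main result.

\begin{thm}\label{thm:main}
Assume \eqref{eq:shape} and \eqref{eq:regular}, and let $A$ be constant on each
contact. Then, for all $f\in L^2(Q)$, the solutions of Problem~\ref{prob}
satisfy
\begin{equation}\label{eq:main}
\|u-u_K\|^2\le C\,\frac{\fg\,C_0}{\fa^3\fc}
\Big(\sup_{k>K}C_k^{-1}d_k^{-1}\Big)\|f\|_{L^2(Q)}^2\,(1+\fc)^{-K},
\end{equation}
where $C$ depends only on $d$.
\end{thm}

\begin{proof}
We sum \eqref{eq:flux} over the patches of level $k>K$. By \eqref{eq:stability}
and $\rho_k^2\le C_0$,
\[
\|\partial_\nu u_K\|_{L^2(\Gamma_k)}^2
\le C\Big(\rho_k^{-1}a(u_K,u_K)+\rho_k\|f\|_{L^2(Q)}^2\Big)
\le C\,\frac{\fg\,C_0}{\fa\,d_k}\|f\|_{L^2(Q)}^2.
\]
Lemma~\ref{lem:green} and the Cauchy--Schwarz inequality give
\[
|\cR(v)|^2\le C\,\frac{\fg\,C_0}{\fa}\|f\|_{L^2(Q)}^2
\Big(\sum_{k>K}\frac{(1+\fc)^{-k}}{C_kd_k}\Big)\|v\|^2
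\]
for $v\in\bigcup_{L>K}\cC_L$, and by density for $v\in\cH$. Take $v=u-u_K$, for
which $\cR(v)\ge\fa\|v\|^2$, and use
$\sum_{k>K}(1+\fc)^{-k}=\fc^{-1}(1+\fc)^{-K}$.
\end{proof}

\begin{rem}
The assumption on $A$ was used only to make $\kappa$ even in $t$ on each patch.
The proof of \cite[Lemma~4.1]{HKP} needs $\kappa$ to be independent of $t$
there, when it shifts a difference quotient from one jump to the other. So the
argument above applies whenever the original one does.
\end{rem}

\begin{rem}
For the Cantor network, $C_kd_k$ is bounded below. Thus $\|u-u_K\|^2$ decays at
least like $(1+\fc)^{-K}$.
\end{rem}

\section{Measurable interface coefficients}\label{sec:rough}

\subsection{Dependence on the contrast}

For measurable $A$, the estimate \eqref{eq:intro} cannot hold with a constant
depending only on $d$, $\fg$, $\fa$, $C_0$, and $\fc$. The following example
satisfies all assumptions of \cite{HKP}, in either reading of regularity.

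\begin{example}\label{ex:counter}
Let $Q$ be the unit square, $\Gamma^{(k)}$ the uniform grid of width $2^{-k}$,
$C_k=2^k$, $\fc=4$, and $\fa=1$. Then $\omega_k=10^k$ and $C_kd_k=\sqrt2$. Given
$K$, move the origin to the midpoint of an edge of a level-$K$ cell on the
horizontal line of $\Gamma_1$. The line $\{x_1=0\}$ then first appears on level
$K+1$. Let $S=(-2^{-K-1},2^{-K-1})^2$ and $\sigma=10^{-K}$, and consider the
harmonic function
\[
U(x)=1+80Kx_2+\log|x/\sigma+(1,1)|,\qquad x_2\ge0.
\]
On $S\cap\{x_2=0\}$ we have $1\le U\le4K$ and $\partial_2U\ge80K$. We set
$A=\partial_2U/(20U)$ on this segment and $A=1$ elsewhere. Then $A$ is bounded
and $A\ge1$.

Fix $\chi_0\in C_0^\infty((-\frac12,\frac12)^2)$, even in $x_2$ and equal to $1$
on $(-\frac14,\frac14)^2$, and put $\chi=\chi_0(2^K\cdot)$. Let $u_K$ and $f$ be
the extensions of $\chi U$ and $-\Delta(\chi U)$ that are odd in $x_2$. On
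$\{x_2=0\}$ we have $\partial_2u_K=\chi\,\partial_2U=10A\jump{u_K}$, so $u_K$ is
indeed the level-$K$ solution. Since $|f|\le CK4^K$ on $S$ and $f=0$ elsewhere,
\[
\|f\|_{L^2(Q)}^2(1+\fc)^{-K}\le CK^2(4/5)^K\to0\qquad\text{for }K\to\infty.
\]
However, the error does not tend to zero. Fix
$0\le\psi\in C_0^\infty((-1,1)\times(0,1))$ with $\int_0^1\psi(0,s)\,ds=5$. Let
$v=\psi(\cdot/\sigma)$ for $x_1>0$ and $v=0$ otherwise. Then $v\in\cH_{K+1}$ and
$\|v\|^2\le C(1+\omega_{K+1}\sigma)\le C$. As $v$ jumps only where $A=1$, and
$\partial_1U(0,x_2)\ge1/(5\sigma)$ for $0<x_2<\sigma$, we get
\[
\|u-u_K\|\,\|v\|\ge a(u-u_K,v)
=\int_0^\sigma\partial_1U(0,x_2)\,\psi(0,x_2/\sigma)\,dx_2\ge1.
\]
\end{example}

\subsection{Error estimates for bounded contrast}

From now on, $C$ may depend on $d$ and $\Lambda$. We take $d\ge2$, since
$\Lambda=1$ for $d=1$. We assume regularity in the following stronger form and
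call such partitions \emph{aligned}:
\begin{equation}\label{eq:aligned}
\parbox{0.8\textwidth}{for each active $G\in\cG^{(K)}$, the boundaries of the
level-$K$ cells meet $G^*$ only in the hyperplanes spanned by the facets of $G$.}
\end{equation}
This holds for the Cantor network and for tensor-product grids. It also holds if
$Q$ is a cuboid and every cell touching an active cell meets it in a common face
of some dimension, which is the usual meaning of regularity for finite elements.

Only Lemma~\ref{lem:flux} has to be extended. Let $P$ be a patch, normalized as
in its proof, with $t=x_1$. By \eqref{eq:shape} and the choice of the grid on
$F$, a facet hyperplane of $G$ that meets $P$ passes through its center. Hence
the hyperplanes $\{x_j=0\}$, $j\ge2$, cut $P$ into $2^{d-1}$ \emph{blocks}, each
of which lies in one level-$K$ cell or outside $Q$.

For $d\ge3$, we first show that the measure $\mu$ does not concentrate where $F$
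meets an edge of $G$. Testing with a Newtonian weight is a device of Alt,
Caffarelli, and Friedman \cite{ACF}, see also \cite[Lemma~1.1]{LS}.

\begin{lem}\label{lem:edge}
Let $2\le i<j\le d$ and $r=(x_1^2+x_i^2+x_j^2)^{1/2}$. Then
$\int_{\frac34P}r^{-1}\,d\mu\le CE(P)$.
\end{lem}

\begin{proof}
Call the common facet of two blocks weak if it lies in a contact and
$\essinf\kappa\le1$ on it. On every other common facet,
$\int\jump{u_K}^2\le\mu(P)$. Group the blocks into classes connected through
facets that are not weak. By the Poincar\'e and trace inequalities on the
blocks, the mean values of $u_K$ over the blocks of one class differ by at most
$C\mu(P)^{1/2}$. On each class let $m$ equal one of these mean values, with
$m=0$ if the class contains a block outside $Q$. Then $w=u_K-m$ has $H^1$-norm
at most $C\mu(P)^{1/2}$ on each block, and
\begin{equation}\label{eq:w}
\int_P\frac{w^2}{r^2}+\int_{\Gamma^{(K)}\cap P}\frac{\kappa\jump m^2}{r}
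\le C\mu(P).
\end{equation}
For the first term, extend $w$ from each block to $H^1(\R^d)$ and apply Hardy's
inequality $\int_{\R^3}\phi^2/|x|^2\le4\int_{\R^3}|\nabla\phi|^2$ in the
variables $x_1,x_i,x_j$. The second term involves only weak facets. There
$\kappa\le\Lambda$, so $\jump m=\jump{u_K}-\jump w$ and the trace inequality
give $\int\kappa\jump m^2\le C\mu(P)$. The weight $1/r$ may be inserted because,
on each facet, it is integrable, $\jump m$ is constant, and $\kappa$ varies by
at most the factor $\Lambda$.

Let $\Phi=(r^2+\delta^2)^{-1/2}$, and let $\eta\in C_0^\infty(P)$ be a cut-off
function equal to $1$ on $\frac34P$. By the choice of $m$, we have
$\eta\Phi w\in\cH_K$. Testing with this function gives
\begin{multline*}
\int_P\eta\Phi|\nabla u_K|^2+\int_{\Gamma^{(K)}}\eta\Phi\kappa\jump{u_K}\jump w
+\frac12\int_P\nabla(\eta w^2)\cdot\nabla\Phi\\
=\int_P\Big(f\eta\Phi w-\Phi w\nabla w\cdot\nabla\eta
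+\tfrac12w^2\nabla\eta\cdot\nabla\Phi\Big).
\end{multline*}
The third integral is non-negative. This follows by integration by parts in each
block, because $\Delta\Phi\le0$ and $\Phi$ has zero normal derivative on the
coordinate hyperplanes. Since $\Phi\le r^{-1}$ and $|\nabla\Phi|\le r^{-2}$, the
right side is at most $CE(P)$ by \eqref{eq:w}. Using
$2\jump{u_K}\jump w\ge\jump{u_K}^2-\jump m^2$ and \eqref{eq:w} again, we obtain
$\int\eta\Phi\,d\mu\le CE(P)$. Now let $\delta\to0$.
\end{proof}

\begin{lem}\label{lem:rough}
Under assumption \eqref{eq:aligned}, the flux estimate \eqref{eq:flux} holds for
every contrast $\Lambda$.
\end{lem}

\begin{proof}
The term $J$ in \eqref{eq:basic} no longer has a sign. Away from the edges of
$G$, we control it by first reflecting across the resolved interface itself.
Lemma~\ref{lem:edge} then allows us to sum up to the edges.

\emph{Step 1: Reflection across a contact.}
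Let $W$ be a cube that is bisected by a contact, with each half lying in one
cell. We claim that
\begin{equation}\label{eq:old}
\|\kappa\jump{u_K}\|_{L^2(\Gamma^{(K)}\cap\frac12W)}^2\le CE(W).
\end{equation}
Scale $W$ to $(-1,1)^d$, and let $\kappa_0$ be the essential infimum of $\kappa$
on its midplane. If $\kappa_0\le1$, then $\kappa^2\le\Lambda\kappa$, and
\eqref{eq:old} follows. Otherwise, carry out the construction \eqref{eq:test} in
$W$, with $t$ normal to the contact and $\delta=1/\kappa_0$. Again
$\varphi\in\cH_K$, so that \eqref{eq:basic} holds. Now $v=\jump{u_K}$ and
$\jump\varphi=2\eta z$ at $t=0$, whence
\[
J=2\int_{\{t=0\}}\kappa\delta z^2\ge2\int_{\{t=0\}}z^2.
\]
Hardy's inequality for $v-v(0,\cdot)$ gives
\[
\|y\|_{L^2(W^+)}\le2\|\partial_tv\|_{L^2(W^+)}
+\delta^{-1/2}\|v(0,\cdot)\|_{L^2}\le C\mu(W)^{1/2}.
\]
Thus $\int_{\{t=0\}}z^2\le CE(W)$. Since
$|\eta\kappa\jump{u_K}|=\kappa\delta|z|\le\Lambda|z|$ at $t=0$, this proves
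\eqref{eq:old}.

\emph{Step 2: Reflection across $F$.}
For $x\in F\cap G\cap\frac12P$, let $s=s(x)\le\frac12$ be the second smallest of
the numbers $|x_2|,\dots,|x_d|$, with $s=\frac12$ if $d=2$. We discard the null
set where $s=0$. Let $W_x=x+(-s/12,s/12)^d$. The cube $3W_x$ lies in $\frac34P$
and meets at most one of the hyperplanes $\{x_j=0\}$, $j\ge2$. We claim that
\begin{equation}\label{eq:local}
\|\partial_\nu u_K\|_{L^2(F\cap\frac12W_x)}^2\le CE(3W_x).
\end{equation}
Put $\gamma=\partial G\cap Q\cap W_x$. If $\gamma\ne\emptyset$, then Step~1
applies to the cube $W\subset3W_x$ with edge $s/3$ and the same center as
$\gamma$. It gives $\|\kappa\jump{u_K}\|_{L^2(\gamma)}^2\le CE(3W_x)$.

Rescale $W_x$ and carry out the construction \eqref{eq:test} in it, with $t$
normal to $F$, but set $v=0$ outside $G$. Then $\varphi\in\cH_K$ jumps only on
$\gamma$, and $v=0$ at $t=0$. Hence \eqref{eq:basic} and Hardy's inequality give
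\begin{equation}\label{eq:absorb}
\int_{W_x^+}h|\nabla z|^2
\le CE(3W_x)+CE(3W_x)^{1/2}\|z\|_{L^2(\gamma\cap\{t>0\})},
\end{equation}
where the trace of $z$ is taken from $G$. Let $\tau$ be the coordinate normal to
$\gamma$ and pointing into $G$. Extend $z$ by zero to the quadrant $t,\tau>0$,
and freeze the other variables. Then
\[
z(t,0)^2\le2\int_0^1z(t,\theta t)^2\,d\theta
+2t\int_0^t|\partial_\tau z(t,\tau)|^2\,d\tau .
\]
We integrate in $t$ and apply Hardy's inequality
$\int_0^\infty\phi^2\le4\int_0^\infty t^2|\phi'|^2$ \cite[Theorem~328]{HLP} to
$\phi(t)=z(t,\theta t)$. This gives
\[
\|z\|_{L^2(\gamma\cap\{t>0\})}^2\le18\int_{W_x^+}t\,|\nabla z|^2 .
\]
As $t\le h$, the last term in \eqref{eq:absorb} can be absorbed by Young's
inequality. Now \eqref{eq:local} follows as in \eqref{eq:last} by letting
$\delta\to0$.

\emph{Step 3: Whitney covering.}
By Vitali's covering lemma, we can select points $x$ such that the cubes
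$\frac1{10}W_x$ are disjoint and the cubes $\frac12W_x$ cover almost all of
$F\cap\frac12P$. Since $s$ is $1$-Lipschitz in the maximum norm, intersecting
cubes $3W_x$ have comparable size. Their overlap is therefore bounded by $C$.
For $d=2$, summing \eqref{eq:local} proves \eqref{eq:flux}. For $d\ge3$, we have
$r\le2s(x)$ on $3W_x$ for one of the functions $r$ in Lemma~\ref{lem:edge}.
Consequently,
\[
\sum_xE(3W_x)\le C\sum_{2\le i<j\le d}\int_{\frac34P}r^{-1}\,d\mu
+C\|f\|_{L^2(P)}^2\le CE(P).\qedhere
\]
\end{proof}

With Lemma~\ref{lem:rough} in place of Lemma~\ref{lem:flux}, the proof of
Theorem~\ref{thm:main} gives the corrected estimate.

\begin{thm}\label{thm:rough}
Assume \eqref{eq:shape} and \eqref{eq:aligned}. Then \eqref{eq:main} holds for
all $f\in L^2(Q)$ and all measurable $A$ with $\fa\le A\le\fA$. The constant $C$
depends only on $d$ and on an upper bound for the contrast $\Lambda$, such as
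$\fA/\fa$.
\end{thm}

By Example~\ref{ex:counter}, the dependence on the contrast cannot be removed.

\end{document}
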